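\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Double sequencings from Euler circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Javaheri proved that $H\times K$ has a cyclic double sequencing whenever $K$ is abelian and $H$ is
sequenceable or of odd order. We give a short proof of a stronger statement: if $N$ is a solvable
normal subgroup of a finite group $G$, and $G/N$ has a cyclic double sequencing, then so does $G$.
In particular, the double sequencing conjecture holds for all solvable groups. The proof is a
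single construction, using Euler circuits and a primitive element of a finite field.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite. A \emph{double sequencing} of a group $G$ of order $n$ is a sequence
$g_0=1,g_1,\dots,g_{2n-1}$ such that every element of $G$ occurs exactly twice in it and exactly
twice in its list of \emph{quotients}
\[
1,\quad g_0^{-1}g_1,\quad g_1^{-1}g_2,\quad\dots,\quad g_{2n-2}^{-1}g_{2n-1}.
\]
It is \emph{cyclic} if $g_{2n-1}=1$. A \emph{sequencing} is defined in the same way, with length $n$
and ``once'' in place of ``twice''. A group with a sequencing is \emph{sequenceable}.

\subsection*{Previous results}
Javaheri \cite{J} conjectured that every group has a double sequencing. His main theorem is the
following; we keep his lettering.

\begin{thmB}[Javaheri]
If $H$ is a group of odd order or a sequenceable group, and $K$ is an abelian group, then
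$H\times K$ has a cyclic double sequencing.
\end{thmB}

He obtains the same conclusion when $H$ has a cyclic double sequencing and the abelian group $K$
has no direct summand of order $2$ (Theorem~C), and when $H$ is terraced and $K$ has at most six
such summands (Theorem~D). His Theorem~A gives cyclic double sequencings of abelian, odd-order,
sequenceable, R-sequenceable and terraced groups, and of $D_6$, $D_8$ and $Q_8$. (Terraces and
R-sequencings are defined in Section~\ref{sec:cor}.) Together with work of M\"uyesser and
Pokrovskiy \cite{MP}, this settles the conjecture for sufficiently large groups. See \cite{J2} for a
recent account.

The only proof of Theorem~B that we know is the one in \cite{J}. It uses separate constructions for
cyclic factors of odd order, for factors $\Z_{2^\nu}$ with $\nu\ge2$, and for factors $(\Z_2)^k$,
the last split again by the parity of $|H|$. It also relies on the sequenceability theorems of
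Gordon \cite{G} and of Anderson and Ihrig \cite{AI}, the R-sequenceability theorem of Alspach,
Kreher and Pastine \cite{AKP}, and the Feit--Thompson theorem. Theorem~D further uses objects found
by computer.

\subsection*{What is new}
We replace these constructions by one, which proves more.

\begin{theorem}\label{thm:main}
Let $N$ be a solvable normal subgroup of $G$. If $G/N$ has a cyclic double sequencing, then so
does $G$.
\end{theorem}

\begin{corollary}\label{cor:main}
\textup{(a)} Every solvable group has a cyclic double sequencing.

\textup{(b)} If $H$ has a cyclic double sequencing and $K$ is solvable, then $H\times K$ has a
cyclic double sequencing. This applies whenever $H$ is of odd order, sequenceable, terraced or
R-sequenceable.
\end{corollary}

The corollary contains Theorems~B, C and~D, and covers every group in Theorem~A. It removes the
restrictions on summands of order $2$, which was left open in \cite[Section~6]{J}.

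The proof of Theorem~\ref{thm:main} uses three textbook facts.
\begin{itemize}
\item Euler's theorem: a connected finite digraph in which each vertex has equal in-degree and
out-degree has a closed directed walk using every arc exactly once.
\item For every prime power $q$ there is a field $\F_q$, and its multiplicative group is cyclic.
\item A solvable minimal normal subgroup of a finite group is elementary abelian.
\end{itemize}
No earlier result on sequencings is needed. As in \cite{J}, the odd-order case of Theorem~B uses the
Feit--Thompson theorem \cite{FT}, that groups of odd order are solvable. We use it nowhere else.

The idea is to lift a graph rather than a sequence. Euler's theorem then supplies the ordering, and
all that has to be arranged is connectedness, which takes one choice at one loop.

Several ingredients are classical. Lifting coset by coset is the standard method for complete
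mappings \cite{HP}, and labelled digraphs are used for R-sequencings, for instance in \cite{PS}.
Multiplication by a primitive element is the standard R-sequencing of a finite field. Without
connectedness, the D-graphs below are essentially duplexes of the Cayley table with repeated cells
allowed, and Wanless \cite{W} showed that solvable groups have duplexes.

\section{Proof of Theorem~\ref{thm:main}}

Digraphs may have loops and parallel arcs. Paths and connectedness ignore directions. In a digraph
whose vertex set is a group $G$, the \emph{label} of an arc $x\to y$ is $x^{-1}y$. Call such a
digraph a \emph{D-graph on $G$} if every element of $G$ is the tail of exactly two arcs, the head of
exactly two arcs, and the label of exactly two arcs. A D-graph has exactly two loops, namely the
arcs labelled $1$.

\begin{lemma}\label{lem:euler}
A group has a cyclic double sequencing if and only if it has a connected D-graph.
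\end{lemma}

\begin{proof}
Given a cyclic double sequencing, take the arcs $g_{i-1}\to g_i$, with indices modulo $2n$. The
closing arc $g_{2n-1}\to g_0$ has label $1$, so the labels are exactly the quotients, and we have a
connected D-graph.

Conversely, a connected D-graph has an Euler circuit $x_0\to x_1\to\dots\to x_{2n-1}\to x_0$. Rotate
it so that its last arc is a loop. Left multiplication preserves labels, so $g_i=x_0^{-1}x_i$ is a
cyclic double sequencing.
\end{proof}

\begin{lemma}\label{lem:field}
A nontrivial elementary abelian group $N$ has permutations $\alpha,\beta$ such that
\begin{enumerate}
\item[(i)] the elements $u^{-1}\alpha(u)$ and $u^{-1}\beta(u)$, for $u\in N$, together cover $N$
exactly twice;
\item[(ii)] the non-identity elements form a single cycle of $\alpha$, and $\beta$ does not fix the
identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $N$ with the additive group of $\F_q$, let $\omega$ generate $\F_q^\times$, and put
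\[
\alpha(u)=\omega u,\qquad \beta(u)=\omega u+1 .
\]
Then (ii) is clear, and the elements in (i) are $(\omega-1)u$ and $(\omega-1)u+1$. If $q>2$, each of
these two lists covers $\F_q$ once. If $q=2$, they are $0,0$ and $1,1$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $N$ be a nontrivial elementary abelian normal subgroup of $G$. If $G/N$ has a connected D-graph
$\Gamma$, then $G$ has a connected D-graph.
\end{lemma}

\begin{proof}
\emph{Construction.} Take $\alpha,\beta$ from Lemma~\ref{lem:field}. For each coset $C\in G/N$ fix a
representative $r_C$, with $r_N=1$. Assign $\alpha$ to one of the two arcs of $\Gamma$ labelled $C$,
and $\beta$ to the other.

Consider an arc $X\to Y$ of $\Gamma$ with label $C$ and assigned permutation $\pi$. To \emph{lift}
it, choose a \emph{base point} $x\in X$ for this arc and draw the arcs
\[
xu\ \longrightarrow\ x\,\pi(u)\,r_C\qquad(u\in N).
\]
Their tails run once through $xN=X$ and their heads run once through $xNr_C=XC=Y$, so they define a
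bijection from $X$ to $Y$. Their labels $u^{-1}\pi(u)\,r_C$ do not depend on $x$. By (i), the lifts
of the two arcs labelled $C$ together use each element of $Nr_C=C$ exactly twice as a label. Hence
lifting all arcs of $\Gamma$ gives a D-graph on $G$, whatever base points are chosen.

\emph{Connectedness.} Let the $\alpha$-loop of $\Gamma$ be at the coset $A$ and the $\beta$-loop at
the coset $B$ (possibly $A=B$). First lift every arc except the $\beta$-loop, with arbitrary base
points. For each coset $X$ choose a path from $X$ to $B$ in $\Gamma$. It uses no loop, so its arcs
have been lifted. Following the lifts gives a bijection $f_X\colon X\to B$ such that every $v\in X$
lies in the same component as $f_X(v)$.

Let $a\in A$ be the base point of the $\alpha$-loop, and put $b=f_A(a)$. The lift of this loop
consists of the arcs $au\to a\alpha(u)$, so by (ii) the set $A\setminus\{a\}$ lies in one component.
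Therefore so does its image $B\setminus\{b\}$ under $f_A$. Now lift the $\beta$-loop with base point
$b$. This adds the arc $b\to b\beta(1)$, whose head lies in $B\setminus\{b\}$ by (ii). So all of $B$
lies in one component. Every vertex $v$, in a coset $X$ say, is joined to $f_X(v)\in B$. Hence the
D-graph is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use induction on $|N|$, the case $|N|=1$ being trivial. Let $M$ be a minimal normal subgroup of $G$
contained in $N$. It is solvable, hence elementary abelian. Since $N/M$ is solvable and
$(G/M)/(N/M)\cong G/N$, the group $G/M$ has a cyclic double sequencing by induction. By
Lemmas~\ref{lem:euler} and~\ref{lem:lift}, so does $G$.
\end{proof}

\section{Proof of Corollary~\ref{cor:main} and Theorem~B}\label{sec:cor}

The trivial group has the cyclic double sequencing $1,1$, so (a) is Theorem~\ref{thm:main} with
$N=G$. The first sentence of (b) is Theorem~\ref{thm:main} with $G=H\times K$ and $N=1\times K$. It
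remains to check that each listed group $H$, of order $n$ say, has a cyclic double sequencing. The
reversal and translation tricks used here also appear in \cite{J}.

\smallskip
\emph{Odd order.} The group $H$ is solvable by \cite{FT}, so (a) applies.

\smallskip
\emph{Sequenceable or terraced.} Let $h_0=1,h_1,\dots,h_{n-1}$ be an ordering of $H$, and let $m(c)$
be the number of $i\ge1$ with $h_{i-1}^{-1}h_i=c$. The ordering is a sequencing if $m(c)=1$ for all
$c\ne1$. More generally, it is a \emph{terrace} if $m(c)+m(c^{-1})=2$ for all $c\ne1$. (Requiring
$h_0=1$ loses nothing, by left translation.) Among the quotients of
\begin{equation}\label{eq:pal}
h_0,\ h_1,\ \dots,\ h_{n-1},\ h_{n-1},\ \dots,\ h_1,\ h_0,
\end{equation}
the identity occurs twice and each $c\ne1$ occurs $m(c)+m(c^{-1})$ times. So \eqref{eq:pal} is a
cyclic double sequencing exactly when the ordering is a terrace. This completes the proof of
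Theorem~B.

\smallskip
\emph{R-sequenceable.} By (a) we may assume $n\ge3$. An \emph{R-sequencing} is a directed cycle with
vertex set $H\setminus\{1\}$ that uses each non-identity label once. Add a loop at $1$, and
superimpose this digraph on its left translate by some $t\ne1$. The result is a D-graph. It is
connected, because its cycles on $H\setminus\{1\}$ and $H\setminus\{t\}$ cover $H$ and share a
vertex. Now apply Lemma~\ref{lem:euler}. \qed

\begin{remark}
Theorem~A of \cite{J} makes two further assertions, both now immediate. First, a group is terraced
if and only if it has a palindromic cyclic double sequencing. Indeed, each half of such a palindrome
contains every element once, so it has the form \eqref{eq:pal}. Second, a $k$-fold sequencing of $G$
(with ``$k$ times'' in place of ``twice'') projects to a $k|N|$-fold sequencing of $G/N$. This holds
because the projection is an $|N|$-to-one homomorphism.
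\end{remark}

\begin{remark}
The case $|N|=2$ shows what Euler's theorem gains. Here $\alpha$ is the identity and $\beta$ is the
transposition, and a circuit through all arcs of $\Gamma$ meets $\beta$ exactly $|G/N|$ times. For
$G=H\times\Z_2$ with $|H|$ even, and with representatives and base points taken in $H$, that circuit
therefore lifts to two circuits instead of one. Simply running through the sequence for $H$ twice
thus fails. For us this is harmless, since the two circuits form a connected graph.
\end{remark}

\begin{example}
Let $G=D_6=\langle\rho,\sigma\mid\rho^3=\sigma^2=1,\ \sigma\rho\sigma=\rho^{-1}\rangle$ and
$N=\langle\rho\rangle$. Then $\alpha(\rho^i)=\rho^{-i}$ and $\beta(\rho^i)=\rho^{1-i}$. The connected
D-graph on $G/N$ has a loop at each of its two vertices and an arc in each direction between them.
With $1$ and $\sigma$ as representatives and base points, these four arcs lift to
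\[
\rho^i\to\rho^{-i},\qquad \sigma\rho^i\to\sigma\rho^{1-i},\qquad
\rho^i\to\sigma\rho^i,\qquad \sigma\rho^i\to\rho^{i-1}\qquad(i\in\Z_3).
\]
An Euler circuit gives the cyclic double sequencing
\[
1,\ \sigma,\ \rho^2,\ \sigma\rho^2,\ \sigma\rho^2,\ \rho,\ \rho^2,\ \rho,\ \sigma\rho,\ \sigma,\
\sigma\rho,\ 1 .
\]
\end{example}

We do not prove the double sequencing conjecture for all groups. By Theorem~\ref{thm:main}, it would
suffice to find cyclic double sequencings of the groups with no nontrivial solvable normal subgroup.

\end{document}
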